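# ACCELERATED SAMPLING OF COMPOSITE LOG-CONCAVE DISTRIBUTIONS FROM A COLD START

Claude

*Autonomous unpublished manuscript*

We study how many evaluations of $f$ and $\nabla f$ are needed to sample from a density proportional to $e^{-f-g}$ on $\mathbb R^d$. Here $f$ is smooth and strongly convex with condition number $\kappa$, and $g$ is an arbitrary known convex function, for instance a convex constraint. We prove that $\kappa^{1/2}d^{1/4}+\kappa^{2/3}d^{1/6}$ evaluations suffice without a warm start, up to logarithms of $\kappa$, $d$ and the accuracy. This improves the bound $\kappa d^{1/2}$ of Liu and Chewi [arXiv:2605.12461]. In the range $\kappa\le\sqrt d$ it also answers a question raised for $g=0$ by Yuan, Guo and Chen [arXiv:2610.16248].

**1. Introduction.** Posterior distributions in regression and in inverse problems often have the form

$$\mu(dx)\propto\exp(-f(x)-g(x))\,dx,\qquad x\in\mathbb R^d. \tag{1}$$

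The smooth term $f$ contains the likelihood and is expensive to evaluate. The term $g$ is explicit and convex, but it need not be smooth or finite. It may be an $\ell^1$ or total variation penalty, or it may equal $0$ on a convex set and $+\infty$ outside. A *query* returns $(f(x),\nabla f(x))$ at a chosen point of $\mathbb R^d$. We measure an algorithm by its number of queries, and do not count operations that involve only $g$.

In optimization the presence of $g$ does not affect this count, which grows like the square root of the condition number $\kappa$ of $f$ [20]. Counting the evaluations of $f$ separately is also the point of view of gradient sliding [14]. For sampling, polynomial bounds under a convex constraint were obtained for the projected Langevin algorithm in [3]. Lee, Shen and Tian [15] treated general $g$ with $\widetilde O(\kappa d)$ queries, and Liu and Chewi [16] reduced this to $\widetilde O(\kappa d^{1/2})$. Here $\widetilde O$ hides powers of $\log(\kappa d/\varepsilon)$, where $\varepsilon$ is the error in total variation.

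More is known when $g=0$. Chen, Chewi, Rakhlin and Zhang [7] obtained $\widetilde O(\kappa^{2/3}d^{1/3})$. The rate $\widetilde O(\kappa^{1/2}d^{1/4})$ was reached in [5] and [22] from a *warm start*, that is, from an initial law within bounded $\chi^2$ divergence of $\mu$. Producing such a start costs $\widetilde O(\kappa^{7/6}d^{1/6})$ queries in [6] and $\widetilde O(\kappa^{6/7}d^{1/4})$ in [22]. Yuan, Guo and Chen [22] ask whether $\widetilde O(\kappa^{1/2}d^{1/4})$ can be attained from a cold start. All these results require an upper bound on the Hessian of the whole potential, so they do not apply to (1).

Our algorithm uses the augmentation of [15]. After a change of scale, let $X\sim\mu$ and let $Y-X$ be an independent standard Gaussian vector. With $V$ denoting the potential of $\mu$, the law of $X$ given $Y=y$ is

$$\mu_y(dx)\propto e^{-U_y(x)}\,dx,\qquad U_y(x)=V(x)+\tfrac12|x-y|^2. \tag{2}$$

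Following Chen, Chewi, Lu and Zhang [5], we alternate two moves, each of which is occasionally replaced by resampling. The first is the reflection $y\mapsto2x-y$. The second, called a half-turn, moves $x$ for half a period of the oscillator in (2). During this move $\nabla f$ is frozen at a random reference point and the error is corrected by velocity jumps. We put $g$ into the flow, and we replace the bounces of [5] by small jumps whose rate is bounded in every state. The resulting chain is used recursively over a sequence of scales.

THEOREM 1 (Query complexity of composite sampling). *Assume:*

(H) *The function $f:\mathbb R^d\to\mathbb R$ is $\alpha$-strongly convex and $\nabla f$ is $\beta$-Lipschitz. The function $g:\mathbb R^d\to(-\infty,+\infty]$ is convex, lower semicontinuous and finite on some ball. The algorithm is given $\alpha$, $\beta$, $g$ and the minimizer of $f+g$.*

*Let $\kappa=\beta/\alpha$ and $0<\varepsilon<1$. There is a randomized algorithm whose output is within $\varepsilon$ of* (1) *in total variation and which makes, on every run, at most*

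$$C\,\big(\kappa^{1/2}d^{1/4}+\kappa^{2/3}d^{1/6}\big)\log^3(2\kappa d/\varepsilon) \tag{3}$$

*queries. The constant $C$ is universal. In particular, it does not depend on $g$.*

When $\kappa\le\sqrt d$ the first term of (3) dominates. The cost is then $\widetilde O(\kappa^{1/2}d^{1/4})$, the square root of the bound in [16], and the question of [22] has a positive answer for every convex $g$. For larger $\kappa$ we do not reach this rate. Even so, up to logarithms, (3) never exceeds the cold start bounds quoted above for $g=0$.

The warm start analysis of [5] takes place in $L^2(\mu)$. We work instead with relative entropy and with a three-point inequality for the Wasserstein distance, in which $g$ enters only through the monotonicity of its gradient. Playing entropy against the Wasserstein distance along a kinetic motion is an idea from continuous time; see Lu [17] and also [18]. Our inequality only makes the Wasserstein distance small. We return to entropy by Gaussian smoothing, as in [8], and treat the remaining finer scale by two recursive calls, as in the W-cycle of multigrid Monte Carlo [11].

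Two comments on the scope of the theorem are in order. First, [16] also bounds the number of samples drawn from Gaussian tilts of $e^{-g}$, and uses $g$ mainly through such samples. We also follow Hamiltonian flows driven by $g$, so our improvement concerns the evaluations of $f$ only. Remark 7 shows that for Lipschitz $g$ the remaining work is polynomial. Second, we do not claim that the exponent $1/4$ is optimal. For $g=0$ and fixed $\kappa$ and $\varepsilon$, $d^{o(1)}$ queries suffice [21]; in [12] this comes with a small power of $1/\varepsilon$. We do not know whether such a bound holds for general $g$.

**2. Entropy and transport estimates for the half-turn.** We write $D(\cdot\|\cdot)$ for relative entropy, $W$ for the quadratic Wasserstein distance, $\gamma_s=N(0,sI)$ and $\gamma=\gamma_1$. The letter $C$ denotes universal constants. The standard inequalities that we need are collected in Lemma 3 in Appendix A.

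Let $\Lambda\ge11$ be an integer, and set $\eta=e^{-\Lambda}$ and $r=4\sqrt{d+\Lambda}$. In this section $\nabla f$ is $b$-Lipschitz, and $\rho_0>0$ is such that

$$2\Lambda rb\le1,\qquad 8\Lambda rb^2\le\rho_0. \tag{4}$$

For $\rho\ge\rho_0$, call $V$ *$\rho$-admissible* if it is $\rho^2$-strongly convex and $V=f+G$, where $G$ is a known convex function with Lipschitz gradient. No bound on the Lipschitz constant of $\nabla G$ is imposed. For such $V$ we put $\mu\propto e^{-V}$ and use the notation (2).

The half-turn at $y$, started from $x_0$, is defined as follows. Draw $\tilde x\sim\mu_y$ and $v_0\sim\gamma$ independently. For a state $(x,v)$ put

$$n=\nabla f(x)-\nabla f(\tilde x),\qquad u=v\cdot n/|n|,$$

with $u=0$ if $n=0$. Between jumps the state follows the Hamiltonian flow

$$\dot x=v,\qquad \dot v=-\nabla U_y(x)+n=-\nabla G(x)-\nabla f(\tilde x)-(x-y), \tag{5}$$

which needs only the query at $\tilde x$. At each point of a Poisson process of rate 2, draw independent standard exponential variables $\tau,\tau'$ and set

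$$K=\big[\Lambda+(\Lambda-\tau')_+\big]\mathbb 1\{|x-\tilde x|\le r\},\qquad q_K=1+|n|\,c_K(u), \tag{6}$$

where $c_K$ is the projection onto $[-K,K]$. By (4) we have $0\le q_K\le2$. With probability $q_K/2$, replace $v$ by $v-\tau n$. We denote by $T_y(x_0,\cdot)$ the law of the position at time $\pi$.

The total jump rate is $1+\psi$, where $\psi=\psi(\tilde x,x,v)$ is the average of $|n|c_K(u)$ over $\tau'$. The mean force is therefore $-\nabla U_y(x)-\psi n$. We shall use that

$$\psi\text{ is odd in }v,\qquad|\psi|\le2\Lambda rb,\qquad v\mapsto\psi n\text{ is }\tfrac12\text{-Lipschitz}. \tag{7}$$

The last two properties hold because $\psi=0$ unless $|n|\le rb$.

Without the truncation in (6), the process would formally preserve $\mu_y\otimes\gamma$, but its rate would be unbounded and sometimes negative. Other exact processes with small velocity jumps are studied in [19]. The truncated process is not exactly invariant. The next result shows that it creates almost no entropy from any initial law, and that it behaves like a reflection.

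PROPOSITION 2 (Half-turn estimates). *Let $V$ be $\rho$-admissible with $\rho\le1/6$. Let $y,\bar y\in\mathbb R^d$, and suppose that $D:=D(\nu\|\mu_y)$ is finite. Then*

$$D(\nu T_y\|\mu_y)\le(1+\rho/2)D+4\eta \tag{8}$$

*and*

$$W^2(\nu,\mu_{\bar y})+W^2(\nu T_y,\mu_{\bar y})\le(2-\rho^2)|y-\bar y|^2+48(D+\eta). \tag{9}$$

PROOF. Start the half-turn from $x_0\sim\nu$. Let $D_t$ be the relative entropy of $(\tilde x,x_t,v_t)$ with respect to $Q=\mu_y\otimes\mu_y\otimes\gamma$, so that $D_0=D$. Put $\Theta=|x-\tilde x|^2\mathbb 1\{|x-\tilde x|>r\}$. By Lemma 5 in Appendix B,

$$D_t\le D+\int_0^t\big(\eta/4+b^2\,\mathbb E\Theta_s\big)\,ds.$$

In particular, $D_t$ is bounded on $[0,\pi]$.

Since $U_y$ is 1-strongly convex, Lemma 3(iv) gives

$$Q(e^{\Theta/16})\le1+e^{-r^2/16}2^{d/2}\le1+\eta.$$

Hence $\mathbb E\Theta_s\le16(D_s+\eta)$ by the entropy inequality (19), and

$$D_t\le D+\int_0^t(17b^2D_s+\eta)\,ds. \tag{10}$$

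We have $\Lambda r\ge150$, so (4) implies $17\pi b^2\le\rho/20$. By Gronwall's lemma,

$$D_t\le D_*:=(1+\rho/2)D+4\eta,\qquad0\le t\le\pi.$$

This proves (8).

We turn to (9). Let $\xi=y-\bar y$ and $0<\sigma\le1$, let $\zeta\sim\gamma$ be independent of the process, and define the continuous function

$$a(t)=W^2\big(\mathrm{law}(x_t+\sigma\zeta),\mu_{\bar y}\big).$$

We write

$$a''(t)=\limsup_{\delta\downarrow0}\frac{a(t+\delta)+a(t-\delta)-2a(t)}{\delta^2}.$$

Fix $t\in(0,\pi)$, and take $\bar x$, $\bar v$ and $w=x_t+\sigma\zeta-\bar x$ from Lemma 6 in Appendix B. Strong convexity of $V$ gives

$$\begin{aligned}2w\cdot\big(\nabla U_y(x_t+\sigma\zeta)-\nabla U_{\bar y}(\bar x)\big)&\ge2\rho^2|w|^2+2w\cdot(w-\xi)\\&=(1+2\rho^2)|w|^2-|\xi|^2+|w-\xi|^2.\end{aligned}$$

Since $\nabla U_y$ is Lipschitz and $a(t)=\mathbb E|w|^2$, Lemma 6 yields

$$a''+a\le|\xi|^2+4D_*-\mathbb E|w-\xi|^2-2\rho^2\mathbb E|w|^2-2\mathbb E[\psi\,w\cdot n]+O(\sigma), \tag{11}$$

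where $O(\sigma)$ is uniform in $t$.

In the term containing $\psi$ we split $w$ as $(w-\xi)+\xi$. The variable $\psi(\tilde x,x_t,\bar v)$ has mean zero given $(\tilde x,x_t,\zeta)$, so it may be subtracted from $\psi$. By (7),

$$2\big|\mathbb E[\psi\,(w-\xi)\cdot n]\big|\le\mathbb E\big[|w-\xi|\,|v_t-\bar v|\big]\le\tfrac12\mathbb E|w-\xi|^2+D_*. \tag{12}$$

Next, $\psi\,\xi\cdot n$ has a symmetric law under $Q$, and $\xi\cdot\nabla f$ is $b|\xi|$-Lipschitz. By (7), Lemma 3(ii) and (4), for every real $\theta$,

$$Q\big(e^{\theta\psi\,\xi\cdot n}\big)\le Q\big(\cosh(2\Lambda rb\,\theta\,\xi\cdot n)\big)\le e^{\theta^2(2\Lambda rb^2)^2|\xi|^2}\le e^{\theta^2\rho^2|\xi|^2/16}.$$

Applying (19) and optimizing over $\theta$, we get

$$2\big|\mathbb E[\psi\,\xi\cdot n]\big|\le\rho|\xi|\sqrt{D_*}\le\tfrac12\rho^2|\xi|^2+\tfrac12D_*. \tag{13}$$

Finally, $\frac12|w-\xi|^2+2\rho^2|w|^2\ge\rho^2|\xi|^2$, because $\rho\le1/2$. Together, (11)–(13) give

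$$a''+a\le c:=(1-\rho^2/2)|\xi|^2+6D_*+O(\sigma)\qquad\text{on }(0,\pi).$$

Choose $p\in C^2[0,\pi]$ with $p''=c-a$. The continuous function $a-p$ has nonpositive upper symmetric second derivative at every interior point. By Schwarz's criterion it is concave, and so

$$(a-p)(0)+(a-p)(\pi)\le\int_0^\pi(a-p)\sin t\,dt.$$

Integration by parts gives $p(0)+p(\pi)=\int_0^\pi(p''+p)\sin t\,dt$. Adding the two relations, we find $a(0)+a(\pi)\le2c$. Letting $\sigma\to0$ proves (9). □

**3. Proof of Theorem 1.** We first reduce the problem to the setting of Section 2. Translate the minimizer to the origin. After one query we can move an affine function from $f$ to $g$ and subtract a constant, so that

$$f(0)=0,\qquad\nabla f(0)=0,\qquad g\ge0=g(0).$$

The Moreau envelopes $g_\lambda(x)=\inf_z\{g(z)+|x-z|^2/(2\lambda)\}$ are convex and have Lipschitz gradients. They satisfy $g_\lambda\ge0=g_\lambda(0)$ and increase to $g$ as $\lambda\downarrow0$. Without further queries we can therefore choose $\lambda$ such that

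$$\int e^{-\alpha|x|^2/2}(e^{-g_\lambda}-e^{-g})\,dx\le\frac\varepsilon3\int e^{-\beta|x|^2/2-g}\,dx.$$

Replacing $g$ by $g_\lambda$ then changes the target by at most $\varepsilon/3$ in total variation. We make this replacement.

The initial law is $\nu_0\propto\exp(-g_\lambda-\beta|x|^2/2)$, which requires no queries. Since $g_\lambda(x/\sqrt\kappa)\le g_\lambda(x)$, a change of variables gives $d\nu_0/d\mu\le\kappa^{d/2}$. Hence $D(\nu_0\|\mu)\le\frac d2\log\kappa$.

Let $\Lambda=\lceil C_0\log(2\kappa d/\varepsilon)\rceil$, with $C_0$ a large universal constant, and set

$$\rho_0=\min\big\{(2\kappa\Lambda r)^{-1/2},\ (8\kappa^2\Lambda r)^{-1/3}\big\}. \tag{14}$$

Rescale space so that $f$ is $\rho_0^2$-strongly convex. Then $\nabla f$ is $b$-Lipschitz with $b=\kappa\rho_0^2$. The conditions (4) hold, $\rho_0<1/6$, and $f+g_\lambda$ is $\rho_0$-admissible. Until the last part of the proof we suppose that exact draws from the laws $\mu_y$ are available.

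*The chain at one scale.* Let $V$ be $\rho$-admissible with $\rho\le1/6$, and let $Z_0$ have relative entropy $H<\infty$ with respect to $\mu\propto e^{-V}$. Draw $Z_1\sim N(Z_0,I)$. For $i\ge1$, generate $Z_{i+1}$ as follows.

- If $i$ is odd, draw it from $\mu_{Z_i}$ with probability $\rho$, and from $T_{Z_i}(Z_{i-1},\cdot)$ otherwise.
- If $i$ is even, draw it from $N(Z_i,I)$ with probability $\rho$, and set $Z_{i+1}=2Z_i-Z_{i-1}$ otherwise.

We call the generation of one $Z_i$ a *step*. Terms with even index play the role of $X$ and have target $\mu$. Terms with odd index play the role of $Y$ and have target $\mu*\gamma$.

Let $A_i$ be the squared Wasserstein distance between the law of $Z_i$ and its target. Let $H_i$ be the relative entropy of $(Z_{i-1},Z_i)$ with respect to the law of $(X,Y)$, taken in the appropriate order. Let $B_i$ be the conditional relative entropy of $Z_{i-1}$ given $Z_i$.

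Resampling sets the conditional entropy to zero, the reflection preserves it, and the half-turn obeys (8). By convexity and the chain rule,

$$H_{i+1}\le H_i-\tfrac12\rho B_i+4\eta,\qquad H_1=H.$$

Fix an integer $M\ge1/\rho$ and put $H'=H+8M\eta$. It follows that

$$\max_{i\le2M}H_i\le H',\qquad\sum_{i=1}^{2M}B_i\le2H'/\rho. \tag{15}$$

Let $A'_{i+1}$ and $A''_{i+1}$ be the values that $A_{i+1}$ would take if the step producing $Z_{i+1}$ never resampled, respectively always resampled. By convexity, $A_{i+1}\le(1-\rho)A'_{i+1}+\rho A''_{i+1}$. Couple $Z_i$ optimally with a variable $\bar Z_i$ distributed according to its target. Lemma 3(v) for odd $i$, and a common Gaussian increment for even $i$, give $A''_{i+1}\le A_i$. In the same way, $A_1\le A_0$.

For odd $i$, apply (9) with $y=Z_i$, $\bar y=\bar Z_i$ and $\nu$ equal to the law of $Z_{i-1}$ given $Z_i$. Averaging over $(Z_i,\bar Z_i)$ gives

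$$A_{i-1}+A'_{i+1}\le(2-\rho^2)A_i+48(B_i+\eta).$$

For even $i$, Lemma 3(i) provides $\zeta\sim\gamma$, independent of $(Z_i,\bar Z_i)$, such that $e=Z_{i-1}-Z_i-\zeta$ satisfies $\mathbb E|e|^2\le2B_i$. Compare $Z_{i-1}$ with $\bar Z_i+\zeta$, and $2Z_i-Z_{i-1}$ with $\bar Z_i-\zeta$. The two differences are $Z_i-\bar Z_i\pm e$, so

$$A_{i-1}+A'_{i+1}\le2A_i+4B_i.$$

With $\Delta_i=A_i-A_{i-1}$, both cases lead to

$$\Delta_{i+1}-\Delta_i\le-\rho\Delta_i-\tfrac12\rho^2A_i\,\mathbb 1\{i\text{ odd}\}+48(B_i+\eta).$$

We sum over $1\le i\le m$, where $m\le2M$. Using $\Delta_1\le0$, the bound $A_0\le2H/\rho^2$ from Lemma 3(i), and (15), we obtain

$$\Delta_{m+1}\le\frac{CH'}\rho-\frac{\rho^2}2\sum_{i\le m,\ i\text{ odd}}A_i.$$

Now sum over $1\le m\le2M$. The left-hand sides add up to at least $-A_1\ge-2MH/\rho$. On the right, every odd $i\le M$ appears at least $M$ times. Hence

$$\sum_{i\le M,\ i\text{ odd}}A_i\le CH'/\rho^3.$$

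Take $M=\lceil C_1/\rho\rceil$ with $C_1$ a large universal constant. Let $J$ be independent of the chain and uniform on the odd integers in $[1,M]$. By convexity and (15), the pair $(Z_{J-1},Z_J)$ has relative entropy at most $H'$, and

$$W^2\big(\mathrm{law}(Z_J),\mu*\gamma\big)\le\frac{H'}{60\rho^2}. \tag{16}$$

*The recursion over scales.* For each $\rho$-admissible $V$ with $\rho\le2/3$ we construct a kernel $P_V$ which uses at most $C/\rho$ steps and satisfies, for every $\nu$,

$$D(\nu P_V\|\mu)\le\tfrac12D(\nu\|\mu)+\epsilon(\rho),\qquad\epsilon(\rho)\le C\eta/\rho. \tag{17}$$

If $\rho>1/6$, let $P_V$ consist of 80 Gibbs sweeps, each drawing $y\sim N(x,I)$ and then $x\sim\mu_y$. Initially $W^2(\nu,\mu)\le72D(\nu\|\mu)$. By Lemma 3(v), each sweep multiplies $W$ by at most $36/37$. By Lemma 3(vi), the entropy after the last sweep is at most $36(36/37)^{158}D(\nu\|\mu)$. Thus (17) holds with $\epsilon(\rho)=0$.

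If $\rho\le1/6$, put $s=1/(15\rho^2)\ge2$. Run the above chain from $Z_0\sim\nu$ up to the index $J$, and draw $Y'\sim N(Z_J,(s-1)I)$. The potential

$$V'(x)=V(x)+\frac{|x-Y'|^2}{2s}$$

is $4\rho$-admissible. Apply $P_{V'}$ twice to $Z_{J-1}$ and return the result.

To check (17), take as reference the law of $(X,X+\sqrt s\,\zeta)$, with $X\sim\mu$ and $\zeta\sim\gamma$ independent. Under this law the first coordinate, given that the second equals $Y'$, has potential $V'$. By data processing, $(Z_{J-1},Y')$ has relative entropy at most $H'$. By (16) and Lemma 3(vi),

$$D\big(\mathrm{law}(Y')\,\|\,\mu*\gamma_s\big)\le\frac{H'}{120\rho^2(s-1)}\le\frac{H'}4.$$

By induction, the two recursive calls reduce the conditional entropy given $Y'$ to at most $H'/4+\frac32\epsilon(4\rho)$. The chain rule now gives the first inequality of (17), with

$$\epsilon(\rho)=4M\eta+\tfrac32\epsilon(4\rho).$$

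The number of steps satisfies $N(\rho)\le M+2N(4\rho)$. Since $M\le C/\rho$, both recursions produce convergent geometric series. Thus $\epsilon(\rho)\le C\eta/\rho$ and $N(\rho)\le C/\rho$.

The ideal algorithm applies $P_{f+g_\lambda}$ a total of $\Lambda$ times, starting from $\nu_0$. It takes at most $N=C\Lambda/\rho_0$ steps, and the relative entropy of its output is at most

$$2^{-\Lambda}d\log\kappa+C\eta/\rho_0. \tag{18}$$

*Implementation.* Each step needs at most one draw from a law $\mu_y$. We replace this draw by the procedure of Proposition 4 in Appendix A, started from the current point $x$. Its guarantee requires $|x-m|\le e^\Lambda$, where $m$ minimizes $U_y$. We verify this condition along the ideal algorithm.

Condition on all the indices $J$, which may be drawn in advance. Consider the current pair $(x,y)$ together with the centers $Y'$ of the unfinished recursive calls. Compare their joint law with the law under which $x$ follows the original target and the other variables are independent Gaussian perturbations of $x$, with the corresponding variances. Adjoining a Gaussian perturbation, adding noise to one, or discarding one does not increase this relative entropy. A step increases it by at most $4\eta$. By the chain rule and Lemma 3(i), (iv),

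$$\mathbb E|x-m|^2\le2d+2d\log\kappa+16N\eta.$$

For large $C_0$ the right-hand side is at most $e^\Lambda$. The condition therefore fails with probability at most $\eta$ at each step.

A half-turn also needs one query at $\tilde x$ and one at each point of its Poisson process. The number of these points exceeds $2\Lambda$ with probability at most $e^{2\pi(e-1)-2\Lambda}\le\eta$. If this happens, we stop and return the origin.

The implemented algorithm thus makes at most $CN\Lambda$ queries. It can be coupled with the ideal algorithm so that they agree except with probability $CN\Lambda\eta$. By (14),

$$1/\rho_0\le C\Lambda^{3/4}\big(\kappa^{1/2}d^{1/4}+\kappa^{2/3}d^{1/6}\big),$$

which gives (3). For large $C_0$, the coupling error is at most $\varepsilon/3$, and so is the error obtained from (18) by Pinsker's inequality. Adding the error caused by $g_\lambda$ completes the proof. □

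## APPENDIX A.

This appendix recalls some standard inequalities and shows how to sample from (2). The entropy inequality states that

$$\nu'(\phi)\le D(\nu'\|\nu)+\log\nu(e^\phi). \tag{19}$$

Moreover, $D(\nu'\|\nu)$ is the smallest constant for which (19) holds for all bounded $\phi$.

LEMMA 3. *Let $\nu\propto e^{-U}$, where $U$ is $c$-strongly convex with minimizer $m$.*

(i) *$W^2(\nu',\nu)\le(2/c)D(\nu'\|\nu)$ for every $\nu'$.*

(ii) *$\nu(e^{\phi-\nu(\phi)})\le e^{\ell^2/(2c)}$ for every $\ell$-Lipschitz $\phi$.*

(iii) *$\nu(e^{\phi-\nu(\phi)})\le\nu(e^{|\nabla\phi|^2/c})$ for every integrable $\phi\in C^1$.*

(iv) *If $c=1$ and $x,\tilde x$ are independent with law $\nu$, then*

$$\mathbb E|x-m|^2\le d,\qquad\mathbb Ee^{|x-\mathbb Ex|^2/4}\le2^{d/2},\qquad\mathbb Ee^{|x-\tilde x|^2/8}\le2^{d/2}.$$

(v) *If $\nu'\propto e^{\xi\cdot x}\nu$, then $W(\nu',\nu)\le|\xi|/c$. In particular, $W(\mu_y,\mu_{\bar y})\le|y-\bar y|/(1+\rho^2)$ for $\rho$-admissible $V$.*

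(vi) *$D(\nu_1*\gamma_s\|\nu_2*\gamma_s)\le W^2(\nu_1,\nu_2)/(2s)$ for all laws $\nu_1,\nu_2$.*

PROOF. Parts (i) and (ii) are the Talagrand and Herbst consequences of the logarithmic Sobolev inequality [1]. Part (iii) is the inequality of Bobkov and Götze [2].

The first bound of (iv) follows from $\mathbb E[(x-m)\cdot\nabla U(x)]=d$. For the other two, write $e^{|z|^2/2}=\int e^{z\cdot\zeta}\gamma(d\zeta)$ and apply (ii) to linear functions.

Part (v) follows from (i) and the logarithmic Sobolev inequality, because the relative Fisher information equals $|\xi|^2$. Part (vi) follows from the joint convexity of relative entropy, applied to an optimal coupling. □

The next result is a variant of the conditional samplers in [10] and [16]. We prove the form used in Section 3.

PROPOSITION 4 (Conditional sampling). *Assume* (4)*. Let $V$ be admissible and let $m$ minimize $U_y$. There is a procedure which, given $x$ and $y$, makes at most $C\Lambda$ queries. If $|x-m|\le e^\Lambda$, its output is within $C\Lambda\eta$ of $\mu_y$ in total variation.*

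PROOF. The map

$$z\mapsto\arg\min_w\big\{\nabla f(z)\cdot w+G(w)+\tfrac12|w-y|^2\big\}$$

is $b$-Lipschitz and fixes $m$. Since $b\le1/e$, iterating it $\Lambda$ times from $x$ gives a point $\hat z$ with $|\hat z-m|\le1$.

Let $R(z)$ equal $f(z)-\nabla f(\hat z)\cdot z$ minus its mean under $\mu_y$. The law $\nu\propto e^R\mu_y$ is known, so it can be sampled without queries. Differences of values of $R$ can be computed from queries.

By Lemma 3(iv), the mean of $\mu_y$ is within $2\sqrt d$ of $\hat z$, and $\mu_y(e^{|z-\hat z|^2/8})\le e^{2d}$. We also have $|\nabla R(z)|\le b|z-\hat z|$. By Lemma 3(iii), Jensen's inequality and (4),

$$\mu_y(e^{\Lambda|R|})\le2\mu_y\big(e^{\Lambda^2b^2|z-\hat z|^2}\big)\le2e^{16\Lambda^2b^2d}\le4.$$

Let $A=\{|R|\le1\}$. Since $\mu_y(e^R)\ge1$, it follows that $\mu_y(A^c)\le4\eta$ and $\nu(A^c)\le4e\eta$.

Draw $z_0,\dots,z_k$ independently from $\nu$, where $k=\lceil e^4\Lambda\rceil$. For $j\ge1$, accept $z_j$ with probability $1\wedge e^{R(z_0)-R(z_j)-2}$. Return the first accepted point, or $z_0$ if there is none.

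Given that all the $z_j$ lie in $A$, this is exact rejection sampling from $\mu_y(\cdot\,|A)$, and each trial succeeds with probability at least $e^{-4}$. The total error is thus at most

$$(k+1)\nu(A^c)+\mu_y(A^c)+(1-e^{-4})^k\le C\Lambda\eta.\qquad\square$$

## APPENDIX B.

We keep the notation of the proof of Proposition 2. The vector field (5) is Lipschitz and the jump rate is at most 2. A jump multiplies $1+|\tilde x|+|x|+|v|$ by at most $1+\tau$. Consequently $\sup_{t\le\pi}(|x_t|+|v_t|)$ and the total variation of $v$ on $[0,\pi]$ are square integrable. This justifies the expectations and limits below.

LEMMA 5. *For $0\le t\le\pi$,*

$$D_t\le D+\int_0^t\big(\eta/4+b^2\,\mathbb E\Theta_s\big)\,ds.$$

PROOF. We compare the process with one that runs backward in time, a device familiar from fluctuation relations [9]. Fix $\tilde x$. Write $z=(x,v)$, $\mathcal E(z)=U_y(x)+|v|^2/2$ and $\Pi=\mu_y\otimes\gamma\propto e^{-\mathcal E}$. Define

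$$\chi_K(u)=\int_0^uc_K(s)\,ds\ge0,\qquad\Psi_K(u)=\tfrac12u^2-\chi_K(u).$$

Let $\mathbb P_0$ be the law of a Poisson process of rate 1 on $[0,t]$, marked by independent standard exponential pairs $(\tau,\tau')$. For a fixed configuration of jumps, the map $z_0\mapsto z_t$ is a composition of Hamiltonian flows and shears. It is therefore a bijection which preserves Lebesgue measure. Given $z_0$, the actual jumps have density

$$L=\exp\Big(-\int_0^t\psi\,ds\Big)\prod_{\rm jumps}q_K$$

with respect to $\mathbb P_0$, where $q_K$ is evaluated just before each jump.

At a jump, let $u_-$ and $u_+=u_--\tau|n|$ be the values of $u$ before and after it. Put

$$\hat q=\big(1+|n|c_K(u_-)\big)e^{\chi_K(u_+)-\chi_K(u_-)},\qquad\hat L=\prod_{\rm jumps}\hat q.$$

If the state after the jump and $\tau'$ are held fixed, then

$$\int_0^\infty\hat q\,e^{-\tau}\,d\tau=-\int_0^\infty\frac d{d\tau}\,e^{-\tau+\chi_K(u_+)-\chi_K(u_++\tau|n|)}\,d\tau=1.$$

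Hence $\int\hat L\,d\mathbb P_0=1$ for each fixed $z_t$, as one sees by integrating out the marks one at a time, beginning with the earliest jump.

Let $p_0$ be the density of $z_0$. By preservation of volume, every probability density $p$ satisfies

$$\mathbb E\left[\frac{p(z_t)\hat L}{p_0(z_0)L}\right]\le1.$$

Take $p\propto e^\phi\Pi$ with $\phi$ bounded, apply Jensen's inequality, and take the supremum over $\phi$. This gives

$$D(\mathrm{law}(z_t)\|\Pi)\le D+\mathbb E\big[\mathcal E(z_t)-\mathcal E(z_0)+\log(L/\hat L)\big]. \tag{20}$$

Along (5) we have $\dot{\mathcal E}=|n|u$, and a jump changes $\mathcal E$ by $(u_+^2-u_-^2)/2$. The quantity in brackets in (20) is therefore

$$\int_0^t(|n|u-\psi)\,ds+\sum_{\rm jumps}\big(\Psi_K(u_+)-\Psi_K(u_-)\big).$$

Here $|n|u-\psi=|n|\,\mathbb E_{\tau'}\Psi_K'(u)$. Two integrations by parts give

$$\mathbb E_\tau\Psi_K(u-\tau|n|)-\Psi_K(u)=-|n|\Psi_K'(u)+|n|^2\,\mathbb P_\tau\big(\big|u-\tau|n|\big|>K\big).$$

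We replace the sum over jumps by its compensator and use $c_K(u)\Psi'_K(u)=K(|u|-K)_+$. The expectation in (20) becomes $\int_0^t\mathbb E\,\Sigma(z_s)\,ds$, where

$$\Sigma=|n|^2\,\mathbb E_{\tau,\tau'}\Big[q_K\mathbb 1\big\{\big|u-\tau|n|\big|>K\big\}-K(|u|-K)_+\Big]. \tag{21}$$

If $|x-\tilde x|>r$, then $K=0$ and $\Sigma\le|n|^2\le b^2\Theta$.

Otherwise $|n|\le rb\le1/22$ and $K\ge\Lambda$. The law of $K$ in (6) satisfies

$$\mathbb P(K<k)\le1\wedge e^{k-2\Lambda}\le\mathbb P(K<k)+\eta\qquad\text{for all }k\in\mathbb R.$$

With $\varpi=\mathbb P(K<|u|-1)$, it follows that

$$\mathbb P\big(K<|u|+\tau|n|\big)\le(\varpi+\eta)\,\mathbb Ee^{1+\tau|n|}\le2e(\varpi+\eta).$$

On the other hand, $\mathbb E[K(|u|-K)_+]\ge\Lambda\varpi$. Since $q_K\le2$ and $\Lambda\ge11>4e$, (21) gives

$$\Sigma\le|n|^2\big((4e-\Lambda)\varpi+4e\eta\big)\le\eta/4.$$

It remains to average (20) over $\tilde x$. □

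LEMMA 6. *For each $t\in(0,\pi)$ there exist $\bar x\sim\mu_{\bar y}$, which is a function of $x_t+\sigma\zeta$, and $\bar v\sim\gamma$, which is independent of $(\tilde x,x_t,\zeta)$, with the following properties. If $w=x_t+\sigma\zeta-\bar x$, then $a(t)=\mathbb E|w|^2$ and $\mathbb E|v_t-\bar v|^2\le2D_t$. Moreover,*

$$a''(t)\le2\mathbb E|v_t-\bar v|^2-2\mathbb E\big[w\cdot\big(\nabla U_y(x_t)+\psi n-\nabla U_{\bar y}(\bar x)\big)\big]. \tag{22}$$

PROOF. Caffarelli's theorem ([4]; see also [13]) states that the optimal map from a probability density $e^{-U_1}$ to a probability density $e^{-U_2}$ is $\sqrt{c_1/c_2}$-Lipschitz if $\nabla^2U_1\preceq c_1I$ and $U_2$ is $c_2$-strongly convex. The potential of $x_t+\sigma\zeta$ has Hessian at most $\sigma^{-2}I$. Hence the optimal map $S$ from its law to $\mu_{\bar y}$ is Lipschitz. Set $\bar x=S(x_t+\sigma\zeta)$.

Given $(\tilde x,x_t)$, couple $v_t$ optimally with $\bar v\sim\gamma$. The chain rule and Lemma 3(i) give $\mathbb E|v_t-\bar v|^2\le2D_t$.

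Let $\bar x_s$ solve $\ddot{\bar x}_s=-\nabla U_{\bar y}(\bar x_s)$ with initial data $(\bar x,\bar v)$. These data have law $\mu_{\bar y}\otimes\gamma$, so $\bar x_s\sim\mu_{\bar y}$ for all real $s$. Put

$$e_\pm=(x_{t\pm\delta}-x_t)-(\bar x_{\pm\delta}-\bar x).$$

Then $a(t\pm\delta)\le\mathbb E|w+e_\pm|^2$, and therefore

$$a(t+\delta)+a(t-\delta)-2a(t)\le2\mathbb E[w\cdot(e_++e_-)]+\mathbb E|e_+|^2+\mathbb E|e_-|^2. \tag{23}$$

Almost surely there is no jump at time $t$. As $\delta\to0$ we thus have, in $L^2$,

$$\frac{e_\pm}\delta\to\pm(v_t-\bar v),\qquad\frac{\bar x_\delta+\bar x_{-\delta}-2\bar x}{\delta^2}\to-\nabla U_{\bar y}(\bar x).$$

It remains to treat the scalar product of $w$ with

$$x_{t+\delta}+x_{t-\delta}-2x_t=\int_{t-\delta}^{t+\delta}(\delta-|s-t|)\,dv_s.$$

Let $w_\delta=(\mathrm{id}-S)(x_{t-\delta}+\sigma\zeta)$. Since $S$ is Lipschitz, $|w-w_\delta|$ is at most a constant times $\delta\sup_s|v_s|$. The total variation of $v$ on $[t-\delta,t+\delta]$ tends to zero in $L^2$. Replacing $w$ by $w_\delta$ therefore changes the expected scalar product by $o(\delta^2)$.

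Now $w_\delta$ is determined by $\zeta$ and by the past at time $t-\delta$. We may thus replace $dv_s$ by its compensator $-(\nabla U_y(x_s)+\psi n)\,ds$. This integrand has linear growth and is continuous in the state outside the set $\{|x-\tilde x|=r\}$. That set has probability zero at time $t$, because $D_t<\infty$. By dominated convergence,

$$\delta^{-2}\,\mathbb E\big[w\cdot(x_{t+\delta}+x_{t-\delta}-2x_t)\big]\to-\mathbb E\big[w\cdot(\nabla U_y(x_t)+\psi n)\big].$$

Substituting these limits into (23) gives (22). □

REMARK 7. The flow (5) need not be solved exactly. Let $\nabla G$ be $\ell$-Lipschitz and put $n_G=\nabla G(x)-\nabla G(\tilde x)$. Replace $\nabla G(x)$ in (5) by $\nabla G(\tilde x)$, so that the flow becomes harmonic. Add jumps $v\mapsto v-n_G/\Gamma$ at a constant rate $\Gamma$.

The mean force is unchanged, and so is Lemma 6. In Lemma 5, give the new jumps the same rate in both time directions. They contribute nothing to $L/\hat L$ and add $|n_G|^2/(2\Gamma)$ to $\Sigma$. By (19) and Lemma 3(iv), the mean of this term is at most $4\ell^2(D_s+d)/\Gamma$. Hence (10) still holds for $\Gamma=8\ell^2de^\Lambda/b^2$.

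If $g$ is $\ell_g$-Lipschitz, then $0\le g-g_\lambda\le\lambda\ell_g^2/2$, so one may take $\lambda=\varepsilon/(2\ell_g^2)$. Each value of $\nabla g_\lambda$ costs one evaluation of the proximal map of $g$. The initial law and the proposals of Proposition 4 are smooth and strongly log-concave, and can be sampled to accuracy $\eta$ by the method of [15]. The bound (3) is then achieved with an expected number of proximal evaluations that is polynomial in $d$, $\kappa$, $\ell_g/\sqrt\alpha$ and $1/\varepsilon$.
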